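# Once More, from the Middle: Polynomial Adaptive Security for TreeKEM without Random Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether TreeKEM, the group key agreement at the core of the Messaging Layer Security standard, can be proved secure against adaptive corruptions from polynomially hard assumptions alone. Known proofs either use random oracles or lose a quasi-polynomial factor, and a superpolynomial loss is unavoidable for reductions that execute the attacker once. We consider reductions that re-execute the attacker from intermediate states. We obtain a polynomial reduction for every adaptively built key graph in which keys are encrypted only when they are created, provided that a weighted count of the paths into the challenged key is polynomial. We instantiate this result to TreeKEM with adds, removes, blank nodes and an adversarial delivery server, and bound that count by $7n^{\log_2 3}$ for trees with $n$ leaves. TreeKEM is therefore adaptively secure in the standard model, given only IND-CPA encryption and a pseudorandom generator.

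## I. Introduction

Adaptive corruptions are a persistent obstacle to security proofs for key distribution. A reduction must plant its challenge in a key that will stay secret, yet the attacker decides what to corrupt only after seeing the traffic. A prominent case is TreeKEM [5], the protocol by which members of a Messaging Layer Security (MLS) group agree on a sequence of keys [4]. For $n$ members and $Q$ operations, the best known reduction in the standard model loses a factor $Q^{O(\log n)}$ [11]. Polynomial bounds are known only in the random oracle model [11], [6].

Kamath *et al.* [10] showed that every *straight-line* black-box reduction for TreeKEM, *i.e.,* one that never rewinds the attacker, loses a superpolynomial factor. This left open whether some other reduction can base the protocol on polynomially secure encryption.

**Example I.1.** Consider four members $A,B,C,D$ with leaf keys $a,b,c,d$. When $C$ refreshes its keys, it creates a key $e$ for the subgroup $\{C,D\}$ and encrypts the seed of $e$ under $d$. When $A$ later does the same, it encrypts one seed under $b$ and the next under $e$, and derives the group key $K$ from the latter. To prove $K$ secret, a reduction would like to replace these ciphertexts by encryptions of zero, starting with the one under $d$.

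However, an attacker controlling the server can make $C$ refresh $Q$ times from the same state. Only afterwards does it choose which of $e_1,\dots,e_Q$ reaches $A$, and it exposes the others. A reduction that tampers with the wrong $e_i$ is caught, so it has to guess $i$. In a tree of height $\log n$, such guesses multiply. ∎

Rewinding can trade a guess for running time. Hofheinz, Kastner and Klein [8] used this to obtain a polynomial reduction for the Logical Key Hierarchy (LKH), a secret-key precursor of TreeKEM in which a trusted server maintains a single tree. TreeKEM has no such server. Its members may hold diverging trees, and a seed may be encrypted under linearly many keys.

**Example I.2.** In Ex. I.1, we can let the attack finish undisturbed and observe that $e_i$ was used. We then return to the creation of $e_i$ and repeat the attack from there, with a doctored ciphertext, until $e_i$ is used again. This removes one guess at the price of polynomially many executions. An induction on the height of the tree would treat the resulting algorithm as a new attacker and repeat *it*. After $\log n$ levels the running time is quasi-polynomial, and nothing has been gained. ∎

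We avoid this blow-up by separating two tasks. *Choosing* the key to attack is left to a cheap random walk over the graph of a finished execution. *Attacking* that key is left to an expensive test, which is called once and never rewound. Only the original attacker and the walk are repeated, so the costs of successive levels add up. Our contributions are:

1. A framework of nested tests that re-execute an attacker against an adaptively built key graph (Sec. III).
2. An analysis relating the advantage of each test to that of the next (Sec. IV).
3. A reduction that is polynomial in a single parameter of the graph, its *weight* (Sec. V).
4. An instantiation to TreeKEM with dynamic membership, forks and leaked or chosen randomness (Sec. VI).
5. Bounds on the weight (Sec. VII). They yield what is, to the best of our knowledge, the first polynomial reduction for the adaptive security of TreeKEM in the standard model (Thm. VII.3).

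As in [11], the attacker controls delivery but does not forge messages. Proofs omitted from the main text are given in the appendices.

## II. Preliminaries

Fix a security parameter $\kappa$. We assume a perfectly correct public-key encryption scheme $(\mathsf{Gen},\mathsf{Enc},\mathsf{Dec})$ for $\kappa$-bit messages, where $\mathsf{Gen}$ is written as a deterministic function of its $\kappa$ coins. We also assume a function $G:\{0,1\}^\kappa\to\{0,1\}^\kappa\times\{0,1\}^\kappa$. Algorithms may sample uniformly from any range of integers.

The *advantage* of a distinguisher is the absolute difference between its probabilities of outputting 1 in two experiments. We write $\varepsilon_G(\tau)$ for the best advantage, in time $\tau$, at telling $G(s)$ for uniform $s$ from a uniform pair. We write $\varepsilon_E(\tau)$ for the best advantage, in time $\tau$, in the IND-CPA game with one challenge ciphertext.

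We use two standard facts. First, if a distinguisher outputs a number in $[-1,1]$ instead of a bit, its expected outputs differ by at most twice the corresponding bound. Second, by a hybrid argument, allowing $N$ adaptive queries to the *left-or-right oracle* $(\mu_0,\mu_1)\mapsto\mathsf{Enc}(pk,\mu_\beta)$, with one hidden bit $\beta$, multiplies the IND-CPA bound by at most $N$.

The following game is a public-key form of generalised selective decryption [12], [11] with key derivation. It has a parameter $h\ge1$.

**Definition II.1 (Key-graph game).** The challenger maintains a directed graph in which every vertex has a *secret*. The attacker adaptively issues the following queries.

- $\mathsf{key}$. The challenger samples $r$, adds a *key vertex* with secret $r$, and returns the public key of $\mathsf{Gen}(r)$.
- $\mathsf{path}(R_1,\dots,R_k)$, where $1\le k\le h$ and each $R_i$ is a list of existing key vertices. The challenger samples $s_1$ and computes $(s_{i+1},r_i)=G(s_i)$ for $i\le k$.
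  - It adds *seed vertices* $\hat s_1,\dots,\hat s_k$, key vertices $\hat r_1,\dots,\hat r_k$ and an *output vertex* $\hat s_{k+1}$. The secret of $\hat s_i$ is $s_i$ and that of $\hat r_i$ is $r_i$. The secret of $\hat s_1$ also contains all encryption coins of this query.
  - For $i\le k$, it adds the edges $\hat s_i\to\hat s_{i+1}$, $\hat s_i\to\hat r_i$, and $u\to\hat s_i$ for every $u$ in $R_i$.
  - For $i\le k$, it returns the public key of $\mathsf{Gen}(r_i)$ and a ciphertext $\mathsf{Enc}(pk_u,s_i)$ for every entry $u$ of $R_i$.
- $\mathsf{reveal}(z)$. The challenger returns the secret of the vertex $z$.
- $\mathsf{challenge}(o)$, allowed once, for an output vertex $o$. The challenger samples a bit $b$. It returns the secret of $o$ if $b=0$ and a uniform string otherwise.

The attacker may supply the coins of a $\mathsf{key}$ or $\mathsf{path}$ query. The new key vertex, respectively $\hat s_1$, then counts as revealed. Finally, the attacker outputs a bit. ∎

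Let $\mathrm{Anc}(v)$ be the set of vertices with a directed path to $v$, including $v$ itself. No query adds an edge into an older vertex, so $\mathrm{Anc}(v)$ is fixed when $v$ is created. A vertex $v$ is *exposed* if some member of $\mathrm{Anc}(v)$ has been revealed. In that case the attacker can compute its seed or secret key.

**Definition II.2 (Weight).** In a query $\mathsf{path}(R_1,\dots,R_k)$, the *wrap list* of $\hat r_i$ is the concatenation $R_1\cdots R_i$, and that of the output vertex is $R_1\cdots R_k$. A vertex created by $\mathsf{key}$ has the empty wrap list. The *weight* of a key or output vertex $v$ with wrap list $(u_1,\dots,u_m)$ is
$$w(v)=1+2\sum_{j=1}^m w(u_j).$$
∎

Each entry $u_j$ lies in $\mathrm{Anc}(v)$. It corresponds to one ciphertext, which we call the *$j$-th ciphertext of $v$*.

**Example II.1.** In Ex. I.1, member $C$ issues $\mathsf{path}((d),(a,b))$, whose first key vertex is $e$. Member $A$ then issues $\mathsf{path}((b),(e))$, whose output vertex is $K$. Thus $w(e)=3$ and $w(K)=1+2(1+3)=9$. Revealing the old key $a$ exposes the second seed of $C$, but neither $e$ nor $K$. ∎

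**Definition II.3 (Advantage).** Fix an integer $F\ge1$. A run is *valid* if a vertex was challenged, and that vertex has weight at most $F$ and is unexposed at the end. The *score* of a valid run is $1$ if the attacker outputs $b$, and $-1$ otherwise. Other runs score $0$. We let $\mathrm{Adv}_F(\mathcal A)=|\mathbb E[\mathrm{score}]|$. ∎

Throughout, $\mathcal A$ is deterministic once its coins are fixed. On *every* sequence of answers, it makes at most $q\ge 1$ queries of the kinds $\mathsf{key}$ and $\mathsf{path}$. A run takes time at most $\tau_{\mathcal A}$, including the work of the challenger and the graph computations below.

A vertex is named by the ordinal of the query that creates it, among those $q$, and by its role in that query. Names therefore make sense across different runs. We put
$$V=q(h+1),\qquad L=\lfloor\log_2F\rfloor+1,$$
and note that in all runs together the key and output vertices use at most $V$ names. Here the vertex of a $\mathsf{key}$ query shares the name of $\hat r_1$.

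## III. A Framework for Repeated Attacks

Our reduction has three layers. A *trail* selects the vertices to be attacked. A *retry* re-executes $\mathcal A$ until a given vertex is selected again. A *test* chains retries together. We fix an integer $N\ge1$, which caps the length of a retry.

### A. Trails

**Definition III.1 (Trail).** The *trail* of a finished run is a random sequence $v_0,v_1,\dots$ of vertices or $\bot$. It starts at the challenged vertex if the run is valid, and at $\bot$ otherwise.

Suppose that $v_\ell=v$ has wrap list $(u_1,\dots,u_m)$. Each pair $(j,\gamma)\in\{1,\dots,m\}\times\{0,1\}$ is chosen as *step $\ell$* with probability $w(u_j)/w(v)$, in which case $v_{\ell+1}=u_j$. With the remaining probability $1/w(v)$ we put $v_{\ell+1}=\bot$. Once the trail reaches $\bot$, it stays there. ∎

Every vertex on a trail lies in $\mathrm{Anc}(v_0)$ and is therefore unexposed. Weights at least halve at every step, so $v_L=\bot$.

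**Example III.1.** From $K$ in Ex. II.1, the steps $(1,0)$ and $(1,1)$ lead to $b$ and have probability $1/9$ each. The steps $(2,0)$ and $(2,1)$ lead to $e$ and have probability $3/9$ each. ∎

### B. Retries

The *record* of a run consists of the coins of $\mathcal A$, all queries and answers, the challenge bit, the secrets of all vertices, and the trail with its steps. The *$v$-view* is the record without the secrets of $\mathrm{Anc}(v)$.

The *prefix at $v$* of a record or view is the part produced before the answer to the query that creates $v$. It includes that query, which we call *pending*. The prefix determines $\mathrm{Anc}(v)$, the wrap list of $v$, and the weights of $v$ and of the entries of that list.

**Definition III.2 (Retry).** Let $x$ be the prefix at $v$ of a run with $v_\ell=v$. Let $0\le j\le m$, where $m$ is the length of the wrap list of $v$. A *trial* proceeds as follows.

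1. Restore the state of $\mathcal A$ by replaying $x$.
2. Answer the pending query with fresh coins, except that the first $j$ ciphertexts of $v$ encrypt $0^\kappa$.
3. Answer all later queries as the challenger does, with fresh coins. If $\mathcal A$ asks to reveal a member of $\mathrm{Anc}(v)$, *fail* without answering.
4. When $\mathcal A$ halts, sample a fresh trail. If it has $v_\ell=v$, *succeed* and return the $v$-view of the new run. Otherwise fail.

The procedure $\mathsf{Retry}_\ell(x,v,j)$ performs $N$ independent trials and returns the result of the first successful one, or $\bot$ if all fail. ∎

The pending query carries no coins chosen by $\mathcal A$, because $v$ is unexposed in the run from which $x$ is taken.

A trial never reads a secret of $\mathrm{Anc}(v)$ from $x$. Later $\mathsf{path}$ queries need only public keys. A challenge concerns an output vertex, which has no outgoing edges and so lies in $\mathrm{Anc}(v)$ only if it equals $v$. In that case the trial has generated the secret itself. Hence a retry can be run from a $v$-view.

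### C. Tests

**Definition III.3 (Tests).** The randomised algorithm $T_\ell(y,\beta)$ takes a bit $\beta$ and the $v_\ell$-view $y$ of a run with $v_\ell\neq\bot$. We put $T_\ell(\bot,\beta)=0$ and
$$T_0(y,\beta)=(-1)^\beta\cdot\mathrm{score}(y)\cdot w(v_0)/F .$$
The test $T_{\ell+1}(y,\beta)$ reads from $y$ the vertex $v=v_\ell$, the prefix $x$ at $v$, and step $\ell$ of the trail, say $(j,\gamma)$. It computes
$$y'=\mathsf{Retry}_\ell(x,v,\,j-1+\beta)$$
and returns $(-1)^\gamma\,T_\ell(y',\gamma)$. ∎

The retry can be run from $y$ because $\mathrm{Anc}(v_{\ell+1})\subseteq\mathrm{Anc}(v_\ell)$. Observe that $T_\ell$ is called once, after the retry has finished, and plays no part in deciding whether a trial succeeds.

**Example III.2.** Suppose that the trail visits $K,e,d$ and that step 1 is $(1,1)$. The test $T_2(\cdot,\beta)$ returns to the creation of $e$. It repeats the attack, with a genuine ciphertext under $d$ if $\beta=0$ and a doctored one if $\beta=1$, until the trail again has $v_1=e$.

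It hands the new view to $T_1(\cdot,1)$. That test reads the *new* trail and returns to the creation of its challenged vertex, keeping the ciphertext under $d$ as it now stands. In total there are at most $2N$ trials, where the approach of Ex. I.2 would need $N^2$. ∎

## IV. Test Correctness

Our first requirement is that $T_\ell$ be an efficient chosen-plaintext attack on the key $v_\ell$.

**Proposition IV.1 (Locality).** *The test $T_\ell$ returns a number in $[-1,1]$ and performs at most $\ell N$ trials. For $\ell\ge1$, it can be run without knowing $\beta$, using at most $N$ queries to a left-or-right oracle with hidden bit $\beta$ for the public key of $v_\ell$.* ∎

To measure the success of the tests, play an honest run and sample its trail. If $v=v_\ell$ is not $\bot$, let $y$ be the $v$-view, $x$ the prefix at $v$, and $m$ the length of the wrap list of $v$. For $0\le j\le m$ and $\gamma\in\{0,1\}$, let
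$$P_j^\gamma=\mathbb E\big[\,T_\ell(\mathsf{Retry}_\ell(x,v,j),\gamma)\;\big|\;x,v\,\big].$$
We define three quantities, in which runs with $v_\ell=\bot$ contribute $0$:
$$\alpha_\ell=\mathbb E\Big[\frac{T_\ell(y,0)-T_\ell(y,1)}{w(v)}\Big],\quad
\rho_\ell=\mathbb E\Big[\frac{P_0^0-P_0^1}{w(v)}\Big],\quad
\phi_\ell=\mathbb E\Big[\frac{P_m^0-P_m^1}{w(v)}\Big].$$
Thus $\alpha_\ell$ is the scaled advantage of $T_\ell$ on an honest run. The quantity $\rho_\ell$ is its advantage after a retry that doctors nothing, and $\phi_\ell$ is its advantage after a retry that doctors every ciphertext of $v$.

A retry that doctors nothing is almost invisible. This is an instance of the undirected rewinding principle of [8]. We prove the form that we need.

**Proposition IV.2 (Transparency).** *For every $\ell$, we have $|\alpha_\ell-\rho_\ell|\le V/N$.* ∎

The effect of doctoring the ciphertexts is *exactly* the advantage of the next test. The probabilities in Def. III.1 are chosen for this purpose.

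**Proposition IV.3 (Descent).** *For every $\ell$, we have $\alpha_{\ell+1}=\rho_\ell-\phi_\ell$.* ∎

Once all ciphertexts of $v$ are doctored, its secret is out of the attacker's reach. This is the only point at which the computational assumptions are used.

**Proposition IV.4 (Secrecy).** *For some $\tau=O(LN\tau_{\mathcal A})$ and every $\ell<L$,*
$$|\phi_\ell|\le 4hN\,\varepsilon_G(\tau)+2N^2\,\varepsilon_E(\tau).$$
∎

Prop. IV.2 concerns honest runs only. We never have to show that a retry with doctored ciphertexts succeeds. If $\mathcal A$ notices the doctoring and changes its choices, then the next test observes this, and Prop. IV.3 accounts for it.

## V. Adaptive Security

**Theorem V.1 (Key graphs).** *For every attacker $\mathcal A$ and all integers $F,N\ge1$, there is $\tau=O(LN\tau_{\mathcal A})$ such that*
$$\mathrm{Adv}_F(\mathcal A)\le\frac{FL}{2}\Big(\frac VN+4hN\,\varepsilon_G(\tau)+2N^2\,\varepsilon_E(\tau)\Big).$$

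*Proof.* By the definition of $T_0$, we have $\alpha_0=2\,\mathbb E[\mathrm{score}]/F$. Since $v_L=\bot$, we have $\alpha_L=0$. Prop. IV.3 then gives
$$\alpha_0=\sum_{\ell<L}(\alpha_\ell-\alpha_{\ell+1})=\sum_{\ell<L}\big((\alpha_\ell-\rho_\ell)+\phi_\ell\big).$$
Props. IV.2 and IV.4 bound the terms. ∎

**Corollary V.2.** *If $\mathrm{Adv}_F(\mathcal A)\ge\delta>0$, then the encryption scheme or the generator can be broken with advantage at least $\delta^3/(24F^3L^3V^2)$ in time $O(FL^2V\tau_{\mathcal A}/\delta)$.*

*Proof.* Take $N=\lceil FLV/\delta\rceil$, so that $h\le N\le2FLV/\delta$. Let $\varepsilon=\max\{\varepsilon_G(\tau),\varepsilon_E(\tau)\}$. Thm. V.1 gives $\delta\le\delta/2+3FLN^2\varepsilon$, and hence $\varepsilon\ge\delta/(6FLN^2)\ge\delta^3/(24F^3L^3V^2)$. ∎

**Remark 1.** The distinguishers in App. B use $\mathcal A$ and the primitives as black boxes. They need not know the shape of the graph in advance. Only the challenged vertex has to satisfy the weight bound, and the rest of the graph is arbitrary. ∎

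## VI. TreeKEM

We describe TreeKEM with the tree operations of RFC 9420 [4]. As in [1], [11], we study it as a stand-alone key agreement in which the group key is derived from the root seed. Every commit refreshes the committer's path.

### A. The Protocol

Each member holds a *ratchet tree*, a complete binary tree with at most $n=2^h$ leaves. Leaves have height 0 and are occupied by members. A position in the tree is either *blank* or holds a public key. A non-blank inner position also lists some of the leaves below it as *unmerged*.

The *resolution* of a non-blank position consists of its key and the keys of its unmerged leaves. The resolution of a blank leaf is empty. The resolution of a blank inner position is the concatenation of the resolutions of its children.

A prospective member publishes two fresh public keys, a leaf key and an *init key*. A group starts as a tree with one occupied leaf. The following changes may be proposed.

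- An *update* replaces a leaf key by a fresh one and blanks the positions above it.
- A *remove* blanks a leaf and the positions above it.
- An *add* places the new member's leaf key in a blank leaf, and lists that leaf as unmerged at every non-blank position above it.

The tree may grow by acquiring a new root, or shrink by losing one. Neither change alters the height of a remaining position.

To *commit*, a member applies some proposals to its tree, leaving at least two members. It takes a fresh leaf key and blanks the positions above its leaf. Let $z_1,\dots,z_k$ be those of these positions, from the bottom up, whose child off the committer's path has a non-empty resolution.

The committer samples $s_1$ and computes $(s_{i+1},r_i)=G(s_i)$. It places the public key of $\mathsf{Gen}(r_i)$ at $z_i$, with no unmerged leaves. It encrypts $s_i$ under

- every key in the resolution of the off-path child of $z_i$, omitting members added by this commit, and
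- the init key of every added member whose path first meets the committer's path at $z_i$.

The new group key is $s_{k+1}$. A recipient decrypts the seed addressed to it and derives the remaining seeds and keys.

### B. The Security Game

The attacker adaptively requests up to $Q$ operations, namely group creations, key publications, proposals and commits. It sees all messages and decides which users receive which messages, and when. It cannot alter messages, and a member processes a commit only if it was issued from that member's current epoch. Different members may nevertheless process different commits, so the group may fork arbitrarily.

At any time, the attacker may learn secrets held by any user, including group keys. It may also learn or choose the coins of any operation. Once, it receives either the group key of a commit of its choice or a uniform string, and at the end it guesses which.

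Close the leaked values under two rules: a seed yields its key pair and the next seed, and a secret key yields every seed encrypted under it. A run is valid if the challenged key is outside this closure. The score and the advantage are as in Def. II.3, with no condition on weights.

No weaker validity condition is meaningful, since the attacker can compute every value in the closure. In particular, every safety predicate for forward secrecy or post-compromise security that excludes these trivial attacks is covered.

**Proposition VI.1 (Embedding).** *Every TreeKEM attacker can be simulated perfectly by a key-graph attacker with $q\le2Q$, using one $\mathsf{key}$ query per fresh key pair and one $\mathsf{path}$ query per commit. The challenged group key is outside the closure if and only if its vertex is unexposed.* ∎

## VII. Establishing Bounds

It remains to determine when the weight is polynomial. A *descent* from $v$ is a finite sequence of choices, each selecting an entry in the wrap list of the vertex reached so far.

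**Proposition VII.1.** *The weight of $v$ is the sum of $2^\ell$ over all descents from $v$, where $\ell\ge0$ is the length of the descent. Suppose that these lengths are at most $d$.*

1. *If the wrap lists encountered have at most $\Delta\ge1$ entries, then $w(v)\le2(2\Delta)^d$.*
2. *If distinct descents end in distinct vertices, then $w(v)\le2^dV$.* ∎

Hence Cor. V.2 is polynomial at logarithmic depth, both for graphs with wrap lists of bounded length and for trees of any degree.

**Example VII.1.** The first bound does not suffice for TreeKEM. After many removes, a resolution may contain $n/2$ keys, and $(2\Delta)^d$ is then quasi-polynomial. However, a resolution can only be long when most of its keys sit low in the tree, and such keys are light. ∎

**Proposition VII.2 (Ratchet trees).** *In the simulation of Prop. VI.1, every output vertex has weight at most $7\cdot3^h=7n^{\log_23}$.* ∎

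**Theorem VII.3 (TreeKEM).** *Suppose that an attacker on TreeKEM, with at most $n\ge2$ leaves and $Q$ operations, has advantage at least $\delta>0$, and that its simulated game takes time $\tau_{\mathcal A}$. Then the encryption scheme or the generator can be broken with advantage*
$$\Omega\!\left(\frac{\delta^3}{n^{3\log_23}\,Q^2\log^5n}\right)\qquad\text{in time}\qquad O\!\left(\frac{n^{\log_23}\,Q\log^3n}{\delta}\;\tau_{\mathcal A}\right).$$
*In particular, if the encryption scheme is IND-CPA secure and $G$ is pseudorandom against polynomial-time attackers, then TreeKEM is adaptively secure for all polynomial $n$ and $Q$.*

*Proof.* Take $F=7\cdot3^h$. By Props. VI.1 and VII.2, the simulating attacker has $\mathrm{Adv}_F\ge\delta$. We have $L=O(h)$ and $V\le2Q(h+1)$, so Cor. V.2 gives the stated bounds. For the last claim, a non-negligible advantage exceeds some inverse polynomial $\delta$ for infinitely many $\kappa$. With this $\delta$, the running time is polynomial and the advantage is non-negligible. ∎

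## VIII. Related Work

Panjwani [12] introduced generalised selective decryption in order to analyse multicast encryption. For secret-key graphs with $V$ keys and depth $d$, his reduction loses $O(V(2V)^d)$. Fuchsbauer *et al.* [7] obtain a quasi-polynomial loss on trees, and Jafargholi *et al.* [9] explain both results through pebbling and piecewise guessing. The underlying hybrid argument, which doctors the ciphertexts of a key one at a time and later restores them, comes from this line of work. It is the origin of the factor 2 in Def. II.2.

These reductions guess a vertex at each level. Ours finds the vertex by re-execution, so its loss depends on the number of paths actually present. On the other hand, their game allows an old key to be encrypted at any time, which ours does not.

Alwen *et al.* [1] formalise continuous group key agreement and analyse TreeKEM. Klein *et al.* [11] treat adaptive attackers who control the server. They prove a loss of $Q^{O(\log n)}$ in the standard model and of $O((Qn)^2)$ with random oracles, for a variant of TreeKEM, and note that their proofs adapt to TreeKEM itself. Our key graph follows the one used in their analysis. Ellison and Klein [6] tighten the random-oracle bound. Stronger attackers and further layers of MLS are studied in [3], [2]. The lower bound of Kamath *et al.* [10] concerns straight-line reductions, so it is consistent with Thm. VII.3 and shows that a black-box proof of that theorem has to rewind.

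The closest work to ours is that of Hofheinz, Kastner and Klein [8]. We owe two ideas to it: rewinding can replace guessing without disturbing the attacker's distribution, and rewindings performed in sequence have additive cost. They obtain polynomial reductions for LKH and for the GGM construction as a prefix-constrained pseudorandom function.

Our work differs in scope and in organisation. Thm. V.1 applies to a graph of any shape chosen by the attacker, including the forks and long resolutions of TreeKEM. The weighted trail, and the recursion of tests for which Prop. IV.3 holds exactly, are what allow us to treat all such graphs with one argument.

## IX. Conclusion

We have shown that the adaptive security of TreeKEM follows from polynomially secure IND-CPA encryption and a pseudorandom generator, without random oracles and without changing the protocol (Thm. VII.3). This is a consequence of a general reduction for key graphs in which keys are encrypted only at creation (Thm. V.1). To apply it to another protocol of this kind, it suffices to bound the weight of its challenged keys.

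*Future Work.* Our bound is cubic in the attacker's advantage and is too loose to guide parameter choices, so a tighter reduction would be valuable. We have not treated insiders who forge messages, or the MLS key schedule, which chains epochs together. Long chains have exponential weight and call for a further argument. It also remains open whether a similar theorem holds when old keys may be encrypted again, or against quantum attackers, whose state cannot be restored by replaying a prefix.

## Appendix A. Test Correctness Proofs

*Proof of Prop. IV.1.* A run with $v_0\ne\bot$ is valid, so $w(v_0)\le F$ and $|T_0|\le1$. The test $T_{\ell+1}$ performs one retry and one call of $T_\ell$. The bounds on the output and on the number of trials follow by induction.

Now compare $T_{\ell+1}(y,0)$ with $T_{\ell+1}(y,1)$, in the notation of Def. III.3. They differ only in the $j$-th ciphertext of $v$, in each of the $N$ trials of their own retry. This ciphertext is formed under the public key of $u_j=v_{\ell+1}$, which belongs to the prefix. It encrypts a seed $s$ generated by the trial if $\beta=0$, and $0^\kappa$ if $\beta=1$. It can therefore be obtained by the oracle query $(s,0^\kappa)$.

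The coins of this ciphertext are not needed. They occur only in the secret of the vertex $\hat s_1$ of the pending query. That vertex lies in $\mathrm{Anc}(v)$, so its secret is neither revealed during the trial nor included in $y'$. Finally, the call $T_\ell(y',\gamma)$ does not use $\beta$. ∎

*Proof of Prop. IV.2.* Fix a name $v$, and condition an honest run on its prefix $x$ at $v$. Let $\pi=\pi(x,v)$ be the conditional probability that $v_\ell=v$. When $\pi>0$, let $\mu$ be the law of the $v$-view conditioned on $x$ and on $v_\ell=v$.

A trial with $j=0$ has the same distribution as the remainder of the honest run and its trail, up to the first request to reveal a member of $\mathrm{Anc}(v)$. After such a request, the honest run cannot have $v_\ell=v$. Hence the trial succeeds with probability $\pi$, and on success it returns a sample from $\mu$. It follows that $\mathsf{Retry}_\ell(x,v,0)$ returns $\bot$ with probability $(1-\pi)^N$, and a sample from $\mu$ otherwise.

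Put
$$D(x,v)=\mathbb E_{y\sim\mu}\big[T_\ell(y,0)-T_\ell(y,1)\big]/w(v),$$
so that $|D|\le2$. Then
$$\alpha_\ell=\sum_v\mathbb E_x[\pi D],\qquad \rho_\ell=\sum_v\mathbb E_x\big[\pi\,(1-(1-\pi)^N)\,D\big],$$
where runs that do not create $v$, and prefixes with $\pi=0$, contribute $0$. There are at most $V$ names, and $\pi(1-\pi)^N\le\pi \exp(-\pi N)\le1/(2N)$. Therefore $|\alpha_\ell-\rho_\ell|\le V/N$. ∎

*Proof of Prop. IV.3.* If $v_\ell=\bot$, the run contributes $0$ to all three quantities. Otherwise, condition on $v_\ell=v$ and on the prefix $x$ at $v$. These determine the wrap list $(u_1,\dots,u_m)$ and the weights involved.

Step $\ell$ equals $(j,\gamma)$ with probability $w(u_j)/w(v)$, whatever the rest of the run may be. Given this step, we have $v_{\ell+1}=u_j$. The test $T_{\ell+1}(\cdot,\beta)$ reads only $x$, $v$ and $(j,\gamma)$ from its input, so its expected output is $(-1)^\gamma P^\gamma_{j-1+\beta}$. The conditional contribution to $\alpha_{\ell+1}$ is thus
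$$\sum_{j=1}^m\sum_{\gamma\in\{0,1\}}\frac{w(u_j)}{w(v)}\cdot\frac{(-1)^\gamma\big(P^\gamma_{j-1}-P^\gamma_j\big)}{w(u_j)}
=\frac{(P_0^0-P_0^1)-(P_m^0-P_m^1)}{w(v)}.$$
Taking expectations gives $\rho_\ell-\phi_\ell$. ∎

## Appendix B. Proving Secrecy

*Proof of Prop. IV.4.* Fix $\ell<L$. For $\gamma\in\{0,1\}$, let $Z^\gamma$ be the output of the following experiment.

1. Play an honest run, generating all of its secrets, and sample its trail. If $v=v_\ell$ is $\bot$, output $0$.
2. Compute $y'=\mathsf{Retry}_\ell(x,v,m)$, where $x$ is the prefix at $v$ and $m$ is the length of the wrap list of $v$. We call the $N$ trials of this retry *outer*.
3. Output $T_\ell(y',\gamma)/w(v)$.

Then $\phi_\ell=\mathbb E Z^0-\mathbb E Z^1$ and $|Z^\gamma|\le1$. By Prop. IV.1, the experiment involves at most $1+N+\ell N\le1+LN$ runs of $\mathcal A$. Every distinguisher below plays it once, and so takes time $\tau=O(LN\tau_{\mathcal A})$.

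Let $i\le h$ be the number of seed vertices of the pending query that lie in $\mathrm{Anc}(v)$. Thus $i=0$ for a $\mathsf{key}$ query, $v=\hat r_i$ for a key vertex of a $\mathsf{path}$ query, and $i=k$ for an output vertex. The ciphertexts of $v$ are precisely those that would carry $s_1,\dots,s_i$.

Each outer trial generates its own seeds, and has the following properties.

- All ciphertexts of $v$ encrypt $0^\kappa$.
- The secrets of $\hat s_1,\dots,\hat s_i$ and $v$ are never returned by a $\mathsf{reveal}$ query.
- These secrets are absent from the view that the trial returns.

Consequently, each of the seeds $s_1,\dots,s_i$ of an outer trial is used in the whole experiment only as an argument of $G$.

*Replacing the generator.* Go through the pairs $(t,l)\in\{1,\dots,N\}\times\{1,\dots,h\}$ in lexicographic order. If $l\le i$, replace the value $G(s_l)$ in outer trial $t$ by a fresh uniform pair.

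When the turn of $(t,l)$ comes, the seed $s_l$ of that trial is uniform. It was sampled directly if $l=1$, and it is half of the previously replaced pair otherwise. It has no other use. A distinguisher for $G$ can therefore play the experiment with its own input in place of $G(s_l)$, and each replacement changes the expected output by at most $2\varepsilon_G(\tau)$. Writing $\tilde Z^\gamma$ for the output after all replacements, we obtain
$$\big|\phi_\ell-(\mathbb E\tilde Z^0-\mathbb E\tilde Z^1)\big|\le4hN\,\varepsilon_G(\tau).\tag{1}$$
In the modified experiment, the secret of $v$ in each outer trial is a fresh uniform string. There are two cases.

*Case $\ell=0$.* Here $v$ is the output vertex challenged in the honest run. The prefix $x$ precedes the creation of $v$, so it contains no challenge query. An outer trial fails unless it challenges $v$, and it uses the secret of $v$ only to answer that challenge. The answer is then uniform for either value of the challenge bit.

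That bit is therefore independent of the pair consisting of the attacker's output and the success of the trial. Given $x$ and $v$, the trials are independent, so the first successful one has expected score $0$. The experiment outputs $(-1)^\gamma\,\mathrm{score}(y')/F$, or $0$ if all trials fail. Hence $\mathbb E\tilde Z^0=\mathbb E\tilde Z^1=0$.

*Case $\ell\ge1$.* Here $v$ is a key vertex, and an outer trial uses its secret only to compute its public key. For $1\le t\le N$, let $\tilde Z_t^\gamma$ be $\tilde Z^\gamma$ multiplied by the indicator that outer trial $t$ is the first to succeed. Then $\tilde Z^\gamma=\sum_t\tilde Z^\gamma_t$.

Consider the following IND-CPA distinguisher. It plays the modified experiment, using its input $pk$ as the public key of $v$ in outer trial $t$. If $v_\ell=\bot$, or if that trial is not the first to succeed, it outputs $0$. Otherwise $y'$ is a $v$-view with $v_\ell=v$, in which $v$ has public key $pk$. The distinguisher then runs $T_\ell$ on $y'$ through its left-or-right oracle, as in Prop. IV.1, and outputs the result divided by $w(v)$.

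When the hidden bit is $\gamma$, this output is distributed as $\tilde Z_t^\gamma$. At most $N$ oracle queries are made, so $|\mathbb E\tilde Z_t^0-\mathbb E\tilde Z_t^1|\le2N\varepsilon_E(\tau)$. Summing over $t$ gives
$$|\mathbb E\tilde Z^0-\mathbb E\tilde Z^1|\le2N^2\varepsilon_E(\tau).$$

In both cases, the result follows from (1). ∎

## Appendix C. Properties of TreeKEM

*Proof of Prop. VI.1.* The simulator stores the public part of every user's state. For each secret that the user holds, it stores the name of the corresponding vertex.

It generates fresh key pairs by $\mathsf{key}$ queries. It performs the refresh in a commit by $\mathsf{path}(R_1,\dots,R_k)$, where $R_i$ lists the keys under which the protocol encrypts $s_i$. These keys exist before the query, and $k\le h$. Coins chosen by the attacker are passed on to the challenger. Each operation needs at most two such queries.

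Messages are unaltered and are processed only in the epoch for which they were issued. By perfect correctness, a recipient obtains exactly the seed that was encrypted to it. The vertices whose secrets it acquires or erases are determined by public data, so a delivery only updates the stored names.

Leaks of secrets or coins are answered by $\mathsf{reveal}$ queries, followed by an application of $\mathsf{Gen}$ where a secret key is required. The challenge and the final bit are forwarded. The attacker's view is thus distributed as in the TreeKEM game. The edges of the graph are exactly the instances of the two closure rules, which gives the last claim. ∎

*Proof of Prop. VII.1.* A descent from $v$ is either empty, or a choice of $j$ followed by a descent from $u_j$. The sum of $2^\ell$ over descents therefore satisfies the recurrence of Def. II.2, and equals $w(v)$ by induction on the order of creation.

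For (1), there are at most $\Delta^\ell$ descents of length $\ell$, and $\sum_{\ell\le d}(2\Delta)^\ell\le2(2\Delta)^d$. For (2), there are at most $V$ descents, each contributing at most $2^d$. ∎

*Proof of Prop. VII.2.* A key created for a position of height $g$ occupies a position of height $g$ in every tree in which it appears. Put
$$W_g=7\cdot3^g-3\cdot2^g.$$
We prove the following two claims by induction on $g$, simultaneously for all trees that arise in the game.

- (a) A key at height $g$ has weight at most $W_g-2^g$.
- (b) The keys in the resolution of a position of height $g$ have total weight at most $W_g$.

Leaf keys and init keys have weight 1. Since $W_0=4$, both claims hold for $g=0$.

Let $g\ge1$, and consider a key $v$ that a commit creates for a position $z$ of height $g$. Its wrap list contains keys from the resolutions of off-path children, with at most one such child at each height $f<g$. It also contains one init key for each added member below $z$, and there are at most $2^g$ of these. By claim (b) for smaller heights,
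$$w(v)\le1+2\Big(\sum_{f<g}W_f+2^g\Big)=1+7(3^g-1)-6(2^g-1)+2\cdot2^g=W_g-2^g,$$
which proves (a).

For (b), the resolution of a non-blank position consists of one key of height $g$ and at most $2^g$ leaf keys. Its weight is at most $W_g$ by (a). The resolution of a blank position has weight at most $2W_{g-1}=14\cdot3^{g-1}-3\cdot2^g\le W_g$.

Finally, the output vertex of a commit has the same wrap list as the last key vertex of that commit, whose height is at most $h$. By (a), its weight is at most $7\cdot3^h$. ∎
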